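# A short proof of the Busemann–Petty theorem for arbitrary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zvavitch proved that the Busemann–Petty problem for a measure with an even continuous density has an affirmative answer for $n\le4$ and a negative answer for $n\ge5$. We prove this from Brunn's theorem and calculus, without inverting any integral transform. One Gaussian average settles $n=2,3,4$. A combination of three bump functions settles all $n\ge5$, for every density that is not identically zero. We also prove Zvavitch's two general criteria for a pair of densities.

## 1. Results and background

Let $n\ge2$ and $S=S^{n-1}$. All bodies are origin-symmetric, and all hyperplanes pass through the origin. A star body $K$ has a positive continuous radial function $\rho_K$ on $S$, and $\|x\|_K=|x|/\rho_K(x/|x|)$.

Throughout, $f:\mathbb R^n\to[0,\infty)$ is even and continuous. We write $K\preceq L$ if
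$$\int_{K\cap H}f\le\int_{L\cap H}f\qquad\text{for every hyperplane }H.$$

**Theorem 1.**

(a) *Let $n\le4$. If $K$ is a convex body, $L$ is a star body and $K\preceq L$, then $\int_Kf\le\int_Lf$.*

(b) *Let $n\ge5$ and $f\not\equiv0$. There are convex bodies $K\preceq L$ with $\int_Kf>\int_Lf$.*

For the version with two densities, let $F\ge0$ be another even continuous function. Assume that $F=qf$ on $\mathbb R^n\setminus\{0\}$, with $q$ even and continuous there. This is automatic when the quotient $F/f$ is defined away from the origin. Put
$$w_K(x)=\|x\|_K^{-1}\,q\big(x/\|x\|_K\big).$$
When $F=f$ we take $q=1$, so that $w_K=\rho_K$ on $S$.

Call a convex body $L$ *regular* if its boundary is $C^2$ with positive curvature. Equivalently, $\|\cdot\|_L$ is $C^2$ away from $0$, and its Hessian at each $\theta\in S$ is positive definite on $\theta^\perp$.

**Theorem 2.**

(a) *Suppose that $t\mapsto tq(t\theta)$ is nondecreasing on $(0,\infty)$ for each $\theta\in S$. If $K\preceq L$ are star bodies and $w_K$ is a positive definite distribution, then $\int_KF\le\int_LF$.*

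(b) *Suppose that $L$ is regular, $f>0$ on $\partial L$, and $w_L$ is not positive definite. Then there is a convex body $K\preceq L$ with $\int_KF>\int_LF$.*

Theorem 1 is Corollary 2 of [Zv], with the necessary exclusion of $f\equiv0$. Theorem 2 contains Theorems 1 and 2 of [Zv], where $f=f_{n-1}$ and $F=f_n$. We use the numbering of the arXiv version.

### Previous proofs

For $f=1$, Theorem 1 is the solution of the classical problem. It rests on Lutwak's intersection bodies [Lu] and was completed by Papadimitrakis [P], Gardner [G1, G2] and Zhang [Zh2]. Gardner, Koldobsky and Schlumprecht [GKS] gave a unified Fourier proof. Barthe, Fradelizi and Maurey [BFM] gave an elementary proof of its inversion formulas.

The simplest route to Theorem 1 that I know in the literature has four parts.

1. **Comparison.** A one-variable inequality of [Zv] reduces (a) to showing that $K$ is an intersection body. Versions without the Fourier transform appear in [R, KZ, GHS].
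2. **Dimensions at most four.** One smooths $K$ and inverts the spherical Radon transform of $\rho_K$ in $\mathbb R^4$ [Zh2, GKS, BFM]. Dimension three needs a different formula or a restriction argument. The recent proof in [LLX], which also treats higher codimension, uses mollification, Fourier inversion and weak compactness.
3. **Dimensions at least five.** One uses an inversion formula to find a smooth body that is not an intersection body [G1, GKS]. A further inversion produces a perturbation. The second body is defined by an implicit equation involving $f$, whose solution must be controlled in $C^2$ [Zv].
4. **General densities.** Part 3 requires $f$ to be smooth and positive, and [Zv] invokes an approximation argument to remove these assumptions. The later account [KZ] states the result for strictly positive $f$.

### What is new

We keep part 1, which takes two lines, and replace the rest.

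- Proposition 4 replaces part 2. It treats $n=2,3,4$ together and applies directly to nonsmooth bodies.
- Proposition 5 replaces both inversions in part 3 by an explicit perturbation, given by one formula for all $n\ge5$. Lemma 3(b) then perturbs the norm linearly, so there is no implicit equation.
- Part 4 disappears. We never differentiate $f$, and we need it to be positive at only one point. Likewise, Theorem 2(b) drops the smoothness and monotonicity assumptions on the densities in [Zv].

Several ideas are borrowed. The dual description of intersection bodies behind Section 2 goes back to [Zh1, GLW]. Brunn's theorem is the source of positivity in [Zh2, GKS], and averaging over $\theta^\perp$ to obtain chord lengths is the device of [BFM]. Gardner [G1] proved that a cylinder is not an intersection body for $n\ge5$; Proposition 5 is a direct and localized proof of this. Lemma 6 is a form of Koldobsky's characterization [K]. We prove it for completeness and use it only to translate the hypotheses of Theorem 2.

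## 2. Reduction to a linear inequality

Let $\mathcal P$ be the set of even continuous functions $g$ on $S$ such that $\int_{S\cap H}g\ge0$ for every hyperplane $H$. For star bodies $K,L$ put
$$g_{K,L}(\theta)=\int_{\rho_K(\theta)}^{\rho_L(\theta)}t^{n-2}f(t\theta)\,dt .$$
By polar coordinates, $K\preceq L$ if and only if $g_{K,L}\in\mathcal P$, and
$$\int_LF-\int_KF=\int_S\int_{\rho_K(\theta)}^{\rho_L(\theta)}tq(t\theta)\;t^{n-2}f(t\theta)\,dt\,d\theta. \tag{1}$$

For an even, continuous, rapidly decreasing function $u$ on $\mathbb R^n$, put $\bar u(\theta)=\int_0^\infty t^{n-2}u(t\theta)\,dt$. Polar coordinates also give
$$\int_{S\cap H}\bar u=\int_Hu,\qquad \int_Sw\,\bar u=\int_{\mathbb R^n}w\,u \tag{2}$$
whenever $w$ is continuous away from $0$ and homogeneous of degree $-1$.

**Lemma 3.**

(a) *If $tq(t\theta)$ is nondecreasing in $t$, then $\int_LF-\int_KF\ge\int_Sw_K\,g_{K,L}$ for all star bodies $K,L$.*

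(b) *Let $L$ be regular. Suppose that $g\in\mathcal P$, that $\int_Sw_L\,g<0$, and that $f(\rho_L(\theta)\theta)>0$ for all $\theta\in\operatorname{supp}g$. Then there is a convex body $K\preceq L$ with $\int_KF>\int_LF$.*

*Proof.* (a) The factor $tq(t\theta)$ in (1) is at least $w_K(\theta)$ for $t\ge\rho_K(\theta)$, and at most $w_K(\theta)$ for $t\le\rho_K(\theta)$. So the inner integral is at least $w_K(\theta)g_{K,L}(\theta)$, whichever endpoint is larger.

(b) Write $\rho=\rho_L$ and $m(\theta)=\rho(\theta)^nf(\rho(\theta)\theta)$. Since $m>0$ on a neighbourhood of $\operatorname{supp}g$, we have $g=mv_0$ for an even continuous $v_0$ that vanishes off $\operatorname{supp}g$. Choose an even smooth function $v>v_0$ on $S$, so close to $v_0$ that $\int_Sw_L\,mv<0$. Extend $v$ to be homogeneous of degree $1$.

For small $\varepsilon>0$, the function $\|\cdot\|_L+\varepsilon v$ is a norm. Indeed, it is positive on $S$, and its Hessian at $\theta\in S$ annihilates $\theta$ by homogeneity and remains positive definite on $\theta^\perp$. Its unit ball $K$ has
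$$\rho_K=\frac{\rho}{1+\varepsilon\rho v}=\rho-\varepsilon\rho^2v+O(\varepsilon^2).$$
Since $f$ and $F$ are continuous,
$$g_{K,L}=\varepsilon mv+o(\varepsilon)\ \text{ uniformly on }S,\qquad \int_LF-\int_KF=\varepsilon\int_Sw_L\,mv+o(\varepsilon).$$
The second expression is negative for small $\varepsilon$.

On the compact set $\operatorname{supp}g$ we have $mv>g$, so $g_{K,L}\ge\varepsilon g$ there for small $\varepsilon$. Elsewhere $v>0$, so $\rho_K<\rho$ and $g_{K,L}\ge0=\varepsilon g$. Thus $g_{K,L}\ge\varepsilon g$ on all of $S$. Hence $g_{K,L}\in\mathcal P$, that is, $K\preceq L$. ∎

## 3. Dimensions at most four

We use Brunn's theorem: the $(n-1)$-th root of the volume of parallel $(n-1)$-dimensional slices of a convex body is concave on its support. For a symmetric body, the slice volume is therefore a nonincreasing function of the distance from the origin.

**Proposition 4.** *If $n\le4$ and $K$ is a convex body, then $\int_S\rho_K\,g\ge0$ for every $g\in\mathcal P$.*

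*Proof.* Let $\psi(s)=(1-s^2)e^{-s^2/2}$. This is the derivative of $se^{-s^2/2}$, so $\int_{\mathbb R}\psi=0$. For a standard normal variable $N$ and $\sigma\ge0$,
$$\mathbb E\,\psi(\sigma N)=(1+\sigma^2)^{-1/2}-\sigma^2(1+\sigma^2)^{-3/2}=(1+\sigma^2)^{-3/2}. \tag{3}$$

For $\xi\ne0$, let $A$ be the density of the image of Lebesgue measure on $K$ under $x\mapsto\langle x,\xi\rangle$. By Brunn's theorem, $A$ is even and nonincreasing on $[0,\infty)$. Hence
$$B(\xi):=\int_K\psi(\langle x,\xi\rangle)\,dx=\int_{\mathbb R}\big(A(s)-A(1)\big)\psi(s)\,ds\ge0,$$
because the last integrand is nonnegative.

Choose $\theta$ uniformly on $S$, and then a standard Gaussian vector $\xi$ in $\theta^\perp$. The law of $(\theta,\xi)$ is $O(n)$-invariant, so given $\xi$, the vector $\theta$ is uniform on $S\cap\xi^\perp$. Since $g\in\mathcal P$ and $B\ge0$,
$$\mathbb E\big[g(\theta)B(\xi/\varepsilon)\big]\ge0\qquad(\varepsilon>0).$$
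Now condition on $\theta$ instead. If $z$ is the projection of $x$ onto $\theta^\perp$, then $\langle x,\xi\rangle$ has the law of $|z|N$. Apply (3) and divide by $\varepsilon^3$ to get
$$\int_Sg(\theta)\int_{\theta^\perp}\frac{\ell_\theta(z)}{(\varepsilon^2+|z|^2)^{3/2}}\,dz\,d\theta\ge0, \tag{4}$$
where $\ell_\theta(z)$ is the length of the chord $K\cap(z+\mathbb R\theta)$.

Let $R=\max\rho_K$. The function $\ell_\theta$ is bounded by $2R$ and vanishes for $|z|>R$. It is concave near $0$, hence continuous there, and $\ell_\theta(0)=2\rho_K(\theta)$.

Because $n-1\le3$, the function $|z|^{-3}$ is not integrable at the origin of $\mathbb R^{n-1}$. Therefore
$$c_\varepsilon=\int_{\{z\in\mathbb R^{n-1}:\,|z|\le R\}}(\varepsilon^2+|z|^2)^{-3/2}\,dz\longrightarrow\infty\qquad(\varepsilon\to0),$$
while the kernel stays bounded outside each neighbourhood of $0$. So the inner integral in (4), divided by $c_\varepsilon$, lies in $[0,2R]$ and tends to $2\rho_K(\theta)$. Dominated convergence finishes the proof. ∎

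**Proof of Theorem 1(a).** Since $g_{K,L}\in\mathcal P$, Lemma 3(a) and Proposition 4 give
$$\int_Lf-\int_Kf\ge\int_S\rho_K\,g_{K,L}\ge0.\qquad∎$$

## 4. Dimensions at least five

Write $x=(y,h)\in\mathbb R^{n-1}\times\mathbb R$, and let $Z$ be the cylinder with norm $\|x\|_Z=\max(|y|,|h|)$.

The idea is to slide a ring of mass along the side of $Z$ towards the equator. This leaves its integral against $\|x\|_Z^{-1}$ unchanged. For $n\ge5$, it strictly increases the ring's nonzero hyperplane integrals, except for hyperplanes containing the axis. A small correction near the axis handles those.

**Proposition 5.** *Let $n\ge5$ and $b>1$. There is $g\in\mathcal P$, supported in the cone $C_b=\{|y|\le b^2|h|\}$, with $\int_S\rho_Z\,g<0$.*

*Proof.* Take a nonzero continuous function $\varphi(s,h)\ge0$ with compact support in $\{0<h<s<bh\}$. For $r>0$ put
$$u_r(y,h)=r\,\varphi(|y|,r|h|).$$
This function is supported where $r|h|<|y|<br|h|$. The integral $\int u_r/|y|$ does not depend on $r$, and we normalize it to be $1$. Set
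$$a=\frac1{2b},\qquad u=(u_b-u_1)+\eta\,(2u_a-u_1),$$
where $\eta>0$ will be small. Then $u$ is even and supported in $C_b$. By (2), we may take $g=\bar u$ once we show that $\int u/\|x\|_Z<0$ and that $\int_Hu\ge0$ for every $H$.

*The integral against $\|x\|_Z^{-1}$.* On the supports of $u_1$ and $u_b$ we have $\|x\|_Z=|y|$. On the support of $u_a$ we have $\|x\|_Z=|h|>2|y|$. Hence
$$\int\frac{u}{\|x\|_Z}<(1-1)+\eta\,(1-1)=0.$$

*The hyperplane integrals.* The hyperplane $\{h=0\}$ misses the support of $u$. Every other hyperplane has the form $H=\{\langle y,\omega\rangle=th\}$ with $|\omega|=1$ and $t\ge0$. On $H$, write $y=th\omega+y'$ with $y'\perp\omega$. The area element is $\sqrt{1+t^2}\,dy'\,dh$. Use polar coordinates in $y'\in\mathbb R^{n-2}$, substitute $s=|y|$, and rescale $h$. This gives
$$\int_Hu_r=\sqrt{1+t^2}\;k(t/r),$$
where
$$k(t)=2|S^{n-3}|\int_0^\infty\!\!\int_0^\infty\varphi(s,h)\,s\,(s^2-t^2h^2)_+^{(n-4)/2}\,ds\,dh .$$
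We have $k(0)>0$ and $k(b)=0$. Since the exponent $(n-4)/2$ is positive, $k$ is continuous, decreases *strictly* up to its first zero $T$, and vanishes afterwards.

It remains to choose $\eta$ so that
$$\big[k(t/b)-k(t)\big]+\eta\big[2k(t/a)-k(t)\big]\ge0\qquad(t\ge0).$$
The first bracket is always nonnegative. The second is nonnegative for $t\ge T$, and on some interval $[0,t_0]$ with $0<t_0<T$. On $[t_0,T]$ the first bracket has a positive minimum and the second is bounded. So every sufficiently small $\eta$ works. ∎

**Proof of Theorem 1(b).** The assertion is invariant under invertible linear changes of variables, since these multiply all integrals over a given subspace by one positive constant. Choose $x_0\ne0$ with $f(x_0)>0$. Choose coordinates in which $x_0=(0,1)$, and rescale $y$ so that $f>0$ on the two flat faces $\{|y|\le1,\ h=\pm1\}$ of $Z$. Since
$$\partial Z\cap C_b\subset\{|y|\le1,\ b^{-2}\le|h|\le1\},$$
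we have $f>0$ on $\partial Z\cap C_b$ when $b$ is close to $1$. Fix such a $b$ and take $g$ from Proposition 5.

The norms
$$\|x\|_{L_j}=(|y|^{2j}+h^{2j})^{1/(2j)}+|x|/j,\qquad j=1,2,\dots,$$
define regular bodies, and $\rho_{L_j}\to\rho_Z$ uniformly. For large $j$ we therefore have $\int_S\rho_{L_j}\,g<0$, and $f(\rho_{L_j}(\theta)\theta)>0$ on $\operatorname{supp}g$. Apply Lemma 3(b) with $L=L_j$ and $F=f$. ∎

This completes the proof of Theorem 1.

## 5. Two densities

The Fourier transform enters only because Theorem 2 is stated in terms of positive definiteness. We use the Bochner–Schwartz theorem [GV]: a tempered distribution $w$ is positive definite if and only if $\langle w,\hat\phi\rangle\ge0$ for all Schwartz functions $\phi\ge0$, and in that case $\hat w$ is a positive tempered measure. If $w$ is even, it suffices to test even $\phi$.

**Lemma 6.** *Let $w$ be real, even, continuous away from $0$, and homogeneous of degree $-1$. Then $w$ is positive definite if and only if $\int_Sw\,g\ge0$ for all $g\in\mathcal P$.*

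*Proof.* For an even real Schwartz function $\phi$ and $\xi\in S$, we have the standard identity
$$\int_{\xi^\perp}\hat\phi=c\int_0^\infty\phi(t\xi)\,dt,\qquad c=2(2\pi)^{n-1}. \tag{5}$$

Suppose that $\int_Swg\ge0$ for all $g\in\mathcal P$. If $\phi\ge0$ is even and $u=\hat\phi$, then $\bar u\in\mathcal P$ by (2) and (5). Hence $\langle w,\hat\phi\rangle=\int_Sw\bar u\ge0$.

Conversely, suppose that $\hat w$ is a positive measure. Homogeneity gives $\hat w(tE)=t\,\hat w(E)$ for $t>0$. So $\hat w$ has no atom at $0$, and in polar coordinates it equals $dt\,d\nu(\xi)$ for a finite positive measure $\nu$ on $S$.

Let $g$ be even and smooth. Put $u(t\theta)=\chi(t)g(\theta)$, where $\chi\in C_c^\infty(0,\infty)$ is real and $\int t^{n-2}\chi(t)\,dt=1$. Then $\bar u=g$, and $u=\hat\phi$ for an even real Schwartz function $\phi$. By (2) and (5),
$$\int_Sw\,g=\int\phi\,d\hat w=\frac1c\int_S\Big(\int_{S\cap\xi^\perp}g\Big)\,d\nu(\xi).$$
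By uniform approximation, the first and last expressions agree for every even continuous $g$. The last is nonnegative when $g\in\mathcal P$. ∎

**Proof of Theorem 2.** (a) We have $g_{K,L}\in\mathcal P$, so $\int_Sw_K\,g_{K,L}\ge0$ by Lemma 6. Apply Lemma 3(a).

(b) Lemma 6 gives $g\in\mathcal P$ with $\int_Sw_L\,g<0$. Apply Lemma 3(b). ∎
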